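# Tight and Instance-optimal Bounds for Adaptive Simulated Annealing

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the cost of the reduction from approximate counting to sampling for discrete partition functions. Let $Z$ have degree $n$, let $q=\ln Z(0)$, and put $\Lambda=\min\{q,\ n,\ \sqrt{q\ln(\mathrm e+n^2/q)}\}$. We show that the shortest Chebyshev cooling schedule has worst-case length $\Theta(\Lambda\ln(\mathrm e+q/n^2))$. This proves the conjectured bound $\Theta(\sqrt{q\ln n})$ of Štefankovič, Vempala and Vigoda for $\ln n\le q\le n^{2-\Omega(1)}$, and gives the correct bound outside that range. A schedule within a constant factor of the shortest can be found from $O(\Lambda\ln q)$ samples. This is optimal, and is roughly the square root of the number their algorithm uses.

Estimating $Z(\infty)$ within a factor $1\pm\varepsilon$, with failure probability $\delta$, takes $\Theta(\Lambda^2\varepsilon^{-2}\ln(1/\delta)+\Lambda\ln q)$ samples for all $n$ and $q$. We also identify the cost of each individual instance. Let $S$ be the sum, over the energy levels, of the largest probability that the level has at any temperature. One algorithm uses $O(S^2\varepsilon^{-2}\ln(1/\delta)+S\ln q)$ samples without knowing $S$. The first term is necessary for every $Z$ with $Z(0)\ge2Z(\infty)$, and the second is necessary in the worst case.

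## 1 Introduction

Many approximate counting algorithms consist of a sampler and a reduction that turns samples into a count. Simulated annealing is the most widely used such reduction. This paper asks exactly how many temperatures and how many samples it needs. We work in the framework of Štefankovič, Vempala and Vigoda [12].

**Definition 1.1.** A *partition function of degree $n$* is a function
$$Z(\beta)=\sum_{i=0}^n a_i\mathrm e^{-i\beta},\qquad a_0\ge1,\quad a_1,\dots,a_n\ge0 .$$
We write $\mathcal Z(n,A)$ for the set of those with $Z(0)=A$, and we set $q=\ln A$.

For example, if $a_i$ counts the $k$-labelings of a graph with $i$ monochromatic edges, then $Z(0)$ is trivial and $Z(\infty)=a_0$ is the number of proper colorings.

An algorithm is given $n$, $A$ and an oracle. On input $\beta\in[0,\infty]$ the oracle returns an independent energy $H$ with distribution $\mu_\beta(i)=a_i\mathrm e^{-i\beta}/Z(\beta)$. The *cost* of an algorithm is its expected number of oracle calls. An *$(\varepsilon,\delta)$-estimator* returns a number in $(1\pm\varepsilon)Z(\infty)$ with probability at least $1-\delta$. Throughout, $n\ge1$, $q\ge2$, $0<\varepsilon\le1/16$ and $0<\delta\le1/4$.

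The usual estimator picks a *cooling schedule* $0=\beta_0<\dots<\beta_\ell=\infty$ and estimates each ratio $Z(\beta_{i+1})/Z(\beta_i)$ by sampling at $\beta_i$. If the schedule is *Chebyshev*, meaning that these estimates have bounded relative variance, then $O(\ell^2/\varepsilon^2)$ samples suffice [2]. The main theorem of [12] finds a Chebyshev schedule of length $O(\sqrt q\,\ln n\ln q)$ using $O(q(\ln n+\ln q)^5)$ samples. The same paper shows that one of length $O(\sqrt{q\ln n}\,\ln q)$ exists, and conjectures that the optimal length is $\Theta(\sqrt{q\ln n})$.

Huber [8], Kolmogorov [10], and Harris and Kolmogorov [6] lowered the cost of estimation to $O(\min\{q^2,q\ln n\}/\varepsilon^2)$. For integer energies, [6] also gives an upper bound $O(n^2\varepsilon^{-2}\ln n+n\ln q)$ and a lower bound $\Omega(\min\{q,n^2\}/\varepsilon^2)$. Following [7], Guo, Liu, Yang, Yin and Zhang [5] recently achieved $O(q\varepsilon^{-2}\ln n)$ non-adaptively. They also proved that $\Omega(\min\{q^2,q\ln n\}/\varepsilon^2)$ samples are needed when the energies may be real numbers in $\{0\}\cup[1,n]$. After denominators are cleared, their example applies to Definition 1.1 when $q\le n^{1-\Omega(1)}$.

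As for schedules, length $O(\sqrt{q\ln n})$ is known for a weaker requirement, that consecutive distributions overlap [12, 1], and [14] gives an example attaining this bound with $q=\Theta(\ln n)$. To our knowledge the conjecture for Chebyshev schedules has remained open.

We settle these questions for all values of the parameters. Define
$$\Lambda=\min\Big\{q,\ n,\ \sqrt{q\ln(\mathrm e+n^2/q)}\Big\},\qquad \lambda=\Lambda\ln(\mathrm e+q/n^2).$$
In the worst case, the shortest Chebyshev schedule has length $\Theta(\lambda)$, finding a schedule within a constant factor of the shortest costs $\Theta(\Lambda\ln q)$, and estimation costs
$$\Theta\big(\Lambda^2\varepsilon^{-2}\ln(1/\delta)+\Lambda\ln q\big).$$
For constant $\delta$ the bounds are as follows, up to constant factors.

| Range | Schedule length | Cost of estimation |
|---|---|---|
| $q\le\ln n$ | $q$ | $q^2/\varepsilon^2$ |
| $\ln n\le q\le n^2$ | $\sqrt{q\ln(\mathrm en^2/q)}$ | $q\ln(\mathrm en^2/q)/\varepsilon^2$ |
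| $q\ge n^2$ | $n\ln(\mathrm eq/n^2)$ | $n^2/\varepsilon^2+n\ln q$ |

Thus the conjectured upper bound on the length holds for all $n\ge2$, and it is tight when $\ln n\le q\le n^{2-\Omega(1)}$. The last column follows from earlier work when $q\le n^{1-\Omega(1)}$.

The bounds on the cost of estimation come from a result about individual instances. Let
$$\Delta_i=\max_{\beta\in[0,\infty]}\mu_\beta(i),\qquad L=L(Z)=\sum_{i=1}^n\Delta_i .$$
Our algorithm has cost $O((1+L)^2\varepsilon^{-2}\ln(1/\delta)+(1+L)\ln q)$. For every $Z$ with $Z(0)\ge2Z(\infty)$, the first term is needed even by an algorithm designed only for $Z$ and one small perturbation of it. So the algorithm is optimal on each such instance for which $\ln q=O((1+L)/\varepsilon^2)$. The second term cannot be removed in general.

Since $\Delta_0=1$, the number $S=1+L$ is the Shtarkov sum [11] of the family $(\mu_\beta)$. We will see that $L$ is the length of the curve $\beta\mapsto\mu_\beta$ in total variation. It is within a factor of two of the communication barrier of parallel tempering [13]. The analogous length in the Fisher metric is familiar from path sampling [3].

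We use several earlier ideas. The halving steps, the greedy comparison and the Cauchy–Schwarz bound in Section 3 come from [12]. The estimator is Huber's [8]. The numbers $\Delta_i$, inequality (8), and the use of noisy binary search on the temperature appear in [6]. Proving a lower bound by perturbing with a function of small variance is the method of [5], where it is applied to one specific instance.

Section 2 collects the facts we need about schedules and about $L$. The optimal length is Theorem 3.1, and the algorithms are Theorems 4.1 and 4.2. The matching lower bounds are Theorems 5.1 and 5.2. Section 6 contains deferred proofs, and Section 7 gives applications.

## 2 Chebyshev cooling schedules

**Definition 2.1** ([12])**.** Let $B>1$. A schedule is *$B$-Chebyshev* if each of its steps $x\to y$ satisfies
$$\frac{Z(x)Z(2y-x)}{Z(y)^2}\le B. \tag{1}$$
We call $[x,2y-x]$ the *window* of the step. The least length of a $B$-Chebyshev schedule is denoted by $\ell_B(Z)$.

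The value of $B$ affects only constant factors. The proof of the next lemma is in Section 6.

**Lemma 2.2.** *For $1<B'<B$ we have $\ell_{B'}(Z)\le\lceil\ln B/\ln B'\rceil\,\ell_B(Z)$.*

Let $f=\ln Z$ and $h(\beta)=\mathrm E_\beta(H)=-f'(\beta)$. Then $-h'=\mathrm{Var}_\beta(H)$, so $f$ is convex and $h$ is non-increasing. Also $\int_0^\infty h=f(0)-f(\infty)\le q$. Our upper bounds use $q$ only through this inequality.

For $x<z$ and $i<j$ we have
$$\mu_z(i)\mu_x(j)\ge\mu_z(j)\mu_x(i). \tag{2}$$
Hence $\mu_\beta(H\le i)$ is non-decreasing in $\beta$, and the total variation distance between $\mu_x$ and $\mu_z$ is
$$d(x,z)=\max_i\big(\mu_z(H\le i)-\mu_x(H\le i)\big).$$
We also use the overlap
$$\rho(x,z)=\sum_i\sqrt{\mu_x(i)\mu_z(i)}=\frac{Z((x+z)/2)}{\sqrt{Z(x)Z(z)}} .$$
Enlarging the interval $[x,z]$ can only increase $d$. By convexity of $f$, it can only decrease $\rho$. The left side of (1) equals $\rho(x,2y-x)^{-2}$, also when $y=\infty$. We recall the standard inequalities
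$$1-d\le\rho\le\sqrt{1-d^2}. \tag{3}$$

**Lemma 2.3.** *Let $L_x=\sum_{i\ge1}\max_{\beta\ge x}\mu_\beta(i)$, so that $L_0=L$. Then*
$$L_x=\frac12\int_x^\infty \mathrm E_\beta|H-h(\beta)|\,\mathrm d\beta . \tag{4}$$
*Moreover:*

*(a) $\sum_i d(x_i,x_{i+1})\le L_x$ whenever $x\le x_0<x_1<\cdots$;*

*(b) $L_x\le h(x)+1$;*

*(c) $L\le q$ and $L=O(\Lambda)$.*

**Proof:** We have $\partial_\beta\mu_\beta(i)=(h(\beta)-i)\mu_\beta(i)$, so $\beta\mapsto\mu_\beta(i)$ is unimodal. Its total variation on $[x,\infty]$ is therefore $2\max_{\beta\ge x}\mu_\beta(i)-\mu_x(i)-\mu_\infty(i)$. Summing over $i\ge0$ and using $\mu_\infty(0)=1$ gives $2L_x$. This proves (4) and (a).

For $i\ge h(x)$ the maximum is attained at $\beta=x$, so these levels contribute at most $1$ to $L_x$. At most $h(x)$ levels $i\ge1$ remain, which proves (b).

Clearly $L\le n$. Since $\mathrm E_\beta|H-h|\le2h$, equation (4) gives $L\le q$. If $q\ge n^2$ then $\Lambda=n$ and we are done. Otherwise let $x\ge0$ be least with $h(x)\le\sqrt q$. By (4), (b) and Cauchy–Schwarz,
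$$L\le L_x+\frac12\int_0^x\sqrt{-h'}\le L_x+\frac12\Big(\int_0^x h\int_0^x\frac{-h'}{h}\Big)^{1/2}\le\sqrt q+1+\frac12\sqrt{q\ln\frac n{\sqrt q}}.\qquad∎$$

**Definition 2.4.** A *net* is a schedule $0=\gamma_0<\dots<\gamma_m=\infty$ in which $d(\gamma_i,\gamma_{i+1})\le1/4$ for every step, and $d(\gamma_i,\gamma_{i+1})\ge1/400$ for every step except possibly the last.

By Lemma 2.3(a), a net has $m\le400L+1$. Nets exist, since by continuity we can take steps with $d=1/4$ until $\infty$ is within distance $1/4$.

## 3 Adaptive cooling schedules

**Theorem 3.1.** *For every fixed $B>1$,*
$$\max_{Z\in\mathcal Z(n,A)}\ell_B(Z)=\Theta(\lambda).$$

A net need not be Chebyshev, because a window extends beyond its step. We repair this by always moving halfway to the second point of the net ahead of us. Given a net, start from $\beta_0=0$, and for $\beta_t\in[\gamma_i,\gamma_{i+1})$ set
$$\beta_{t+1}=\begin{cases}(\beta_t+\gamma_{i+2})/2&\text{if } i\le m-3,\\ \infty&\text{otherwise.}\end{cases} \tag{5}$$
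The upper bound in Theorem 3.1 follows from Lemma 2.2 and the next lemma.

**Lemma 3.2.** *The schedule (5) is $4$-Chebyshev. Its length is $O(\lambda)$, and is also $O(\ell_4(Z))$.*

**Proof:** Each window is covered by two steps of the net. Its endpoints therefore have $d\le1/2$, and $\rho^{-2}\le4$ by (3).

*Comparison with the shortest schedule.* The window of each finite step contains $[\gamma_{i+1},\gamma_{i+2}]$, where $i+1\le m-2$. By (3) it has $\rho^{-2}>B_0:=1+400^{-2}$. Let $(\alpha_t)$ be a shortest $B_0$-Chebyshev schedule. Suppose that $\beta_t\ge\alpha_t$ and $\beta_{t+1}<\alpha_{t+1}$. Then the window of $\beta_t\to\beta_{t+1}$ lies inside that of $\alpha_t\to\alpha_{t+1}$, which is impossible. By induction $\beta_t\ge\alpha_t$ for all $t$. So the length is at most $\ell_{B_0}(Z)$, which is $O(\ell_4(Z))$ by Lemma 2.2.

*The bound $O(\lambda)$.* Put $s_i=\gamma_{i+1}-\gamma_i$ and $h_i=h(\gamma_i)$, and let $i\le m-3$. While the schedule is in $[\gamma_i,\gamma_{i+1})$, its distance to $\gamma_{i+2}$ halves at each step and stays in $(s_{i+1},s_i+s_{i+1}]$. So it has at most $1+\log_2(1+s_i/s_{i+1})$ points there.

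The two Kullback–Leibler divergences between $\mu_{\gamma_{i+1}}$ and $\mu_{\gamma_{i+2}}$ add up to $s_{i+1}(h_{i+1}-h_{i+2})$. By Pinsker's inequality this is at least $4\cdot400^{-2}$. Hence the length is $O(m+\sigma)$, where
$$\sigma=\sum_{i\le m-3}\ln(1+u_i),\qquad u_i=s_i(h_{i+1}-h_{i+2}).$$
We know that $m=O(\Lambda)$. To bound $\sigma$, write $u_i=\phi_i\psi_i$ with
$$\phi_i=s_ih_{i+1}\le f(\gamma_i)-f(\gamma_{i+1}),\qquad \psi_i=1-h_{i+2}/h_{i+1}\le1 .$$
Then $\sum\phi_i\le q$, and in particular $\sigma\le q$.

Let $P_0$ be the set of indices $i\le m-3$ with $h_{i+1}\le1$. For $r\ge1$ let $P_r$ be the set with $2^{r-1}<h_{i+1}\le2^r$. Let $\sigma_r$ be the contribution of $P_r$ to $\sigma$, and let $q_r=\sum_{P_r}\phi_i$.

By Lemma 2.3(a) and (b), $|P_r|\le400(2^r+1)\le800\cdot2^r$. For $r\ge1$, telescoping gives $\sum_{P_r}\psi_i\le2$, while $\sum_{P_0}\psi_i\le|P_0|\le800$. By Cauchy–Schwarz, $\sum_{P_r}\sqrt{u_i}\le\sqrt{800q_r}$. Using $\ln(1+u)\le2\ln(1+\sqrt u)$, and concavity for the second bound, we get
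$$\sigma_r=O(\sqrt{q_r})\qquad\text{and}\qquad \sigma_r=O\big(2^r\ln(1+\sqrt q/2^r)\big). \tag{6}$$

Let $k=\min\{n,\sqrt q\}$. By the second bound in (6), the classes with $2^r\le2k$ contribute $O(k\ln(2+\sqrt q/k))$ in total. If $q\ge n^2$, these are all the non-empty classes and the total is $O(\lambda)$.

If $q<n^2$, they contribute $O(\sqrt q)$, and at most $1+\log_2(n/\sqrt q)$ other classes are non-empty. The first bound in (6) and Cauchy–Schwarz give $\sigma=O(\sqrt{q\ln(\mathrm e+n^2/q)})$. In this range the last expression is $O(n)$. Since also $\sigma\le q$, we get $\sigma=O(\Lambda)$. ∎

### 3.1 Lower bound for adaptive cooling

All our worst-case lower bounds use one family, in which the energy falls through $m$ well-separated transitions. Let $k,R\ge1$ be integers and let $K\ge8$, with
$$k(2^R-1)\le n,\qquad 3Kk^2R\le q. \tag{7}$$
Put $m=kR$ and $v_0=0$. For $1\le j\le m$ let
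$$b_j=2^{\lfloor(j-1)/k\rfloor},\qquad v_j=b_1+\dots+b_j,\qquad t_j=\sum_{i=j}^m K/b_i .$$
For $w\in[-K/4,K/4]^m$, the function $Z_w$ has non-zero coefficients only at the levels $v_0,\dots,v_m$. They are determined by $Z_w(0)=A$ and $a_{v_j}/a_{v_{j-1}}=\exp(t_jb_j+w_j)$. Thus
$$r_j(\beta):=\frac{\mu_\beta(v_j)}{\mu_\beta(v_{j-1})}=\exp\big(b_j(t_j-\beta)+w_j\big).$$
Let $I_j$ be the open interval with center $t_j$ and radius $K/(2b_j)$. Since $b_j$ is non-decreasing, these intervals are disjoint. They lie in $(0,\infty)$, and $I_1$ is the rightmost. We have $r_j\ge\mathrm e^2$ to the left of $I_j$, and $r_j\le\mathrm e^{-2}$ to the right of $I_j$.

**Lemma 3.3.** *The following hold for every $w$.*

*(a) $Z_w\in\mathcal Z(n,A)$, $Z_w(0)\ge4Z_w(\infty)$, $L(Z_w)\ge3m/4$, and*
$$0\le\ln\frac{Z_w(0)}{Z_w(\infty)}-\sum_j(t_jb_j+w_j)\le\ln\frac43 .$$

*(b) For each $\beta$ there is an index $j^*$, independent of $w$, such that $\mu_\beta(H\ge v_j)\le2\mathrm e^{-2(j-j^*)}$ for $j>j^*$ and $\mu_\beta(H<v_j)\le2\mathrm e^{-2(j^*-j)}$ for $j<j^*$.*

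*(c) Let $c=\ln(9B)$ and suppose $K\ge8c$. Let $J_j(w_j)\subset I_j$ be the closed interval with center $t_j+w_j/b_j$ and radius $c/b_j$. No window of a $B$-Chebyshev schedule for $Z_w$ contains $J_j(w_j)$.*

*(d) $\ell_4(Z_w)=O(m\sqrt K\ln K)$.*

**Lemma 3.4.** *If $q\ge3K$, then $k$ and $R$ can be chosen so that (7) holds and $m=\Omega(\Lambda/K)$.*

Both lemmas are proved in Section 6.

**Proof of the lower bound in Theorem 3.1:** Let $c=\ln(9B)$, $K\ge8c$ and $w=0$. Take a $B$-Chebyshev schedule, and let $z$ be the right endpoint of $J_j(0)$. If a step $x\to y$ has $z-x\ge2c/b_j$, then Lemma 3.3(c) gives $2y-x<z$. That is, $z-y>(z-x)/2$.

The last point of the schedule to the left of $I_j$ has $z-x\ge K/(2b_j)$. Hence the next $\lfloor1+\log_2(K/4c)\rfloor$ points all lie in $I_j$. The length is therefore at least $m\log_2(K/4c)$.

If $q<24c$, then $\lambda=O(1)$ and there is nothing to prove. If $24c\le q\le24cn^2$, then $\lambda=O(\Lambda)$, and we use $K=8c$ and Lemma 3.4. If $q>24cn^2$, we use $k=n$, $R=1$ and $K=q/(3n^2)$. ∎

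## 4 An adaptive cooling algorithm

**Theorem 4.1.** *There is an algorithm that, with probability at least $1-\delta$, outputs a $4$-Chebyshev schedule of length $O(\ell_4(Z))=O(\lambda)$. Its cost is $O((1+L)\ln(q/\delta))=O(\Lambda\ln(q/\delta))$.*

**Theorem 4.2.** *There is an $(\varepsilon,\delta)$-estimator whose cost on each $Z$ is*
$$O\big((1+L)^2\varepsilon^{-2}\ln(1/\delta)+(1+L)\ln q\big).$$

Neither algorithm needs to know $L$ or $n$.

### 4.1 High-level algorithm description

Both algorithms first find a net. The Chebyshev schedule (5) is then computed without further samples, and the estimator uses the net directly.

To find the net we never estimate a ratio of partition functions. We only compare two energies. For $z\ge x$, draw $X\sim\mu_x$ and $Y\sim\mu_z$ independently, and let
$$p(z)=\Pr(Y<X)+\tfrac12\Pr(Y=X).$$
A coin with this bias costs two samples, and the bias measures $d(x,z)$ within a factor of two.

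**Lemma 4.3.** *The function $p$ is non-decreasing, $p(x)=1/2$, and $|p(z)-p(z')|\le d(z,z')$. Moreover $d(x,z)/2\le p(z)-1/2\le d(x,z)$.*

**Proof:** The number $p(z)$ is the $\mu_z$-expectation of a fixed non-increasing function with values in $[0,1]$. This gives everything except the lower bound. For that, write
$$2p(z)-1=\sum_{i<j}\big(\mu_z(i)\mu_x(j)-\mu_z(j)\mu_x(i)\big).$$
All terms are non-negative by (2). For any $t$, the terms with $i\le t<j$ add up to $\mu_z(H\le t)-\mu_x(H\le t)$. Now maximize over $t$. ∎

We locate the next temperature by noisy binary search, in the model of Karp and Kleinberg [9]. We use the following case of a theorem of Gretta and Price.

**Theorem 4.4** ([4, Theorem 1.1])**.** *Suppose we can flip coins with unknown biases $p_0\le\dots\le p_{M+1}$, where $p_0\le0.55\le p_{M+1}$. Using $O(\ln(M/\eta))$ flips we can find, with probability at least $1-\eta$, an index $j$ such that $[p_j,p_{j+1}]$ meets $(0.53,0.57)$.*

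### 4.2 Detailed algorithm description

Let $\eta=\delta/(2000q^3)$ and $M=\lceil50(q+6)\rceil$. From the current inverse temperature $x$, one round proceeds as follows.

1. Draw $O(\ln(1/\eta))$ samples from $\mu_x$. Let $u$ be the largest integer such that at least a $1/100$ fraction of the samples are at least $u$. If $u=0$, return $\infty$.
2. Let $z_j=x+j/(50u)$ and $p_j=p(z_j)$ for $0\le j\le M$, and let $p_{M+1}=1$. Find an index $j$ by Theorem 4.4, and return $z_{\min\{j+1,M\}}$.

**Lemma 4.5.** *With probability at least $1-2\eta$, the returned point $z$ satisfies $d(x,z)\le1/4$, and either $z=\infty$ or $d(x,z)\ge1/400$.*

**Proof:** By the Dvoretzky–Kiefer–Wolfowitz inequality, with probability at least $1-\eta$ the empirical distribution function in step 1 is within $1/200$ of the true one. Then
$$\mu_x(H>u)\le1/50,\qquad\mu_x(H\ge u)\ge1/200 .$$
If $u=0$, then $d(x,\infty)=\mu_x(H>0)\le1/50$. So assume that $u\ge1$ and that the search succeeds.

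Since $Z$ is non-increasing, $\mu_{z_{j+1}}(i)\ge\mu_{z_j}(i)\mathrm e^{-i/(50u)}$. Therefore
$$d(z_j,z_{j+1})\le\mathrm E_{z_j}\big(1-\mathrm e^{-H/(50u)}\big)\le\mu_{z_j}(H>u)+\tfrac1{50}\le0.04 .$$
If $j<M$, then $0.53<p_{j+1}\le p_j+0.04<0.61$. Lemma 4.3 gives $0.03\le d(x,z_{j+1})\le0.22$.

If $j=M$, then $p_M<0.57$, so $d(x,z_M)\le0.14$. Also $\mu_{z_M}(H\ge u)\le\mathrm e^{q-uz_M}\le\mathrm e^{-6}$. Hence $d(x,z_M)\ge1/200-\mathrm e^{-6}\ge1/400$. ∎

### 4.3 Bounding the number of samples

**Proof of Theorem 4.1:** Start at $0$ and run rounds until $\infty$ is returned. If this has not happened after $\lfloor400q\rfloor+1$ rounds, append $\infty$ and stop. With probability at least $1-\delta/(2q^2)$, no round fails. In that case the result is a net with $m\le400L+1\le400q+1$ steps.

In every case $m=O(q)$, so $\mathrm E(m^2)=O((1+L)^2)$. Each round uses $O(\ln(q/\delta))$ samples. The theorem now follows from Lemmas 3.2 and 2.3(c). ∎

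**Proof of Theorem 4.2:** Find a net as above and apply the paired product estimator of [8]. For a finite step of length $s=\gamma_{i+1}-\gamma_i$, let
$$U_i=\mathrm e^{-sH/2}\ \text{ with }H\sim\mu_{\gamma_i},\qquad V_i=\mathrm e^{sH/2}\ \text{ with }H\sim\mu_{\gamma_{i+1}} .$$
For the last step, let $U_i$ be the indicator of $H=0$ under $\mu_{\gamma_i}$, and let $V_i=1$. In both cases $\mathrm E(U_i)/\mathrm E(V_i)=Z(\gamma_{i+1})/Z(\gamma_i)$. For each of the two variables, the second moment divided by the squared mean is at most $\rho(\gamma_i,\gamma_{i+1})^{-2}\le16/9$.

Let $\bar U_i$ and $\bar V_i$ be averages of $k=\lceil150m/\varepsilon^2\rceil$ independent copies. Each of $\prod\bar U_i$ and $\prod\bar V_i$ has relative variance at most $(1+1/k)^m-1\le2m/k$. By Chebyshev's inequality, both are within a factor $1\pm\varepsilon/3$ of their means with probability at least $3/4$. Then $A\prod\bar U_i/\prod\bar V_i$ lies in $(1\pm\varepsilon)Z(\infty)$.

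The median of $O(\ln(1/\delta))$ repetitions on the same net fails with probability at most $\delta/2$. This stage uses $O(m^2\varepsilon^{-2}\ln(1/\delta))$ samples. Taking expectations and adding the cost of the net gives the stated bound. ∎

**Remark 4.6.** Stopping after $O(\Lambda)$ rounds makes the worst-case bounds hold on every run. If $Q$ is such a bound, the usual coupling shows that samplers within variation distance $\delta/Q$ of $\mu_\beta$ add at most $\delta$ to the failure probability. To estimate $Z(\beta^*)$ for a finite $\beta^*$, cut the net at $\beta^*$.

## 5 Lower bounds on the number of samples

**Theorem 5.1.** *Let $Z\in\mathcal Z(n,A)$ satisfy $Z(0)\ge2Z(\infty)$. There is $Z'\in\mathcal Z(n,A)$, with each coefficient within a factor $1\pm16\varepsilon$ of that of $Z$, for which the following holds. Any algorithm that is an $(\varepsilon,\delta)$-estimator on both $Z$ and $Z'$ has cost at least*
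$$\frac{(1+L(Z))^2\ln(1/\delta)}{6144\,\varepsilon^2}$$
*on $Z$.*

**Theorem 5.2.** *(i) The optimal worst-case cost of an $(\varepsilon,\delta)$-estimator on $\mathcal Z(n,A)$ is*
$$\Theta\big(\Lambda^2\varepsilon^{-2}\ln(1/\delta)+\Lambda\ln q\big).$$

*(ii) Fix $B>1$ and $C\ge1$, and let $q$ be large enough in terms of $B$ and $C$. Suppose that for every $Z\in\mathcal Z(n,A)$ an algorithm outputs, with probability at least $3/4$, a $B$-Chebyshev schedule of length at most $C\ell_B(Z)$. Then its worst-case cost is $\Omega(\Lambda\ln q)$.*

### 5.1 A lower bound for every instance

We need a function of the energy whose mean moves by about $L$ during cooling, but whose variance is bounded at every temperature. The partial sums of the $\Delta_i$ have this property.

**Lemma 5.3.** *Suppose $Z(0)\ge2Z(\infty)$. Let $G(i)=\sum_{j=1}^i\Delta_j$ and $g(i)=G(i)+2\cdot\mathbf 1[i\ge1]$. Then $g(0)=0$, $0\le g\le2(1+L)$ and $\mathrm E_0(g)\ge(1+L)/2$. Moreover $\mathrm{Var}_\beta(g)\le12$ for all $\beta$.*

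**Proof:** The first two claims are immediate, as is the variance bound at $\beta=\infty$. Let $\beta<\infty$, and let $j\ge1$ have $a_j>0$. As a function of $\alpha$, the ratio $\mu_\alpha(j)/\mu_\alpha(H\ge j)$ is non-decreasing and the ratio $\mu_\alpha(j)/\mu_\alpha(H\le j)$ is non-increasing. Both are at least $\mu_\alpha(j)$. Using the first for $\alpha\le\beta$ and the second for $\alpha\ge\beta$, we obtain
$$\Delta_j\le\frac{\mu_\beta(j)}{\min\{\mu_\beta(H\ge j),\ \mu_\beta(H\le j)\}}. \tag{8}$$

Let $\nu$ be a median of $\mu_\beta$. For $j>\nu$ the minimum in (8) is $\mu_\beta(H\ge j)$, so $\mu_\beta(H\ge j+1)\le(1-\Delta_j)\mu_\beta(H\ge j)$. This also holds trivially when $a_j=0$. Hence for $i>\nu$,
$$\mu_\beta(H\ge i)\le\tfrac12\exp\Big(-\sum_{\nu<j<i}\Delta_j\Big).$$
The symmetric bound holds below $\nu$.

Let $D$ be the sum of the $\Delta_j$ with $j$ strictly between $\nu$ and $H$. We have shown that $\Pr(D\ge t)\le\mathrm e^{-t}$ for $t>0$, so $\mathrm E(D^2)\le2$. Since $|G(H)-G(\nu)|\le D+1$, the standard deviation of $G$ is at most $1+\sqrt2$. That of $g$ is then at most $2+\sqrt2<\sqrt{12}$.

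For the mean, let $\nu$ be a median of $\mu_0$. At $\beta=0$ only the case $\alpha\ge\beta$ occurs, so $\Delta_j\le\mu_0(j)/\mu_0(H\le j)\le2\mu_0(j)$ for $j>\nu$. These levels contribute at most $1$ to $L$. Thus $G(\nu)\ge L-1$ and $\mathrm E_0(G)\ge(L-1)/2$. Finally, $\mu_0(H\ge1)\ge1/2$ by hypothesis, so $\mathrm E_0(g)\ge(1+L)/2$. ∎

**Proof of Theorem 5.1:** Let $\theta=4\varepsilon/(1+L)$, so that $0\le\theta g\le8\varepsilon\le1/2$. Define $Z'$ by
$$a_i'=a_i\,\frac{1-\theta g(i)}{1-\theta\,\mathrm E_0(g)} .$$
Then $Z'(0)=A$, each $a_i'$ lies in $(1\pm16\varepsilon)a_i$, and
$$\frac{a_0'}{a_0}\ge\frac1{1-2\varepsilon}>\frac{1+\varepsilon}{1-\varepsilon}.$$
So $Z'\in\mathcal Z(n,A)$, and no output is correct for both instances.

At any $\beta$, the likelihood ratio $r=\mu'_\beta/\mu_\beta=(1-\theta g)/(1-\theta\mathrm E_\beta(g))$ has mean $1$ and is at least $1/2$. Therefore
$$\mathrm{KL}(\mu_\beta\,\|\,\mu'_\beta)=\mathrm E_\beta(r-1-\ln r)\le\mathrm E_\beta\frac{(r-1)^2}{r}\le8\theta^2\,\mathrm{Var}_\beta(g)\le96\theta^2 .$$
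Let $N$ be the cost on $Z$. By the chain rule, the divergence between the two transcripts is at most $96\theta^2N$. The event that the output is correct for $Z$ has probability at least $1-\delta$ under $Z$ and at most $\delta$ under $Z'$. By data processing,
$$96\theta^2N\ge(1-2\delta)\ln\frac{1-\delta}\delta\ge\frac14\ln\frac1\delta .\qquad∎$$

### 5.2 The cost of locating the transitions

We use the family $Z_w$ with random $w$. Let $c=\ln(9B)$, where $B=4$ for part (i) of Theorem 5.2, and let $K\ge8c$. Let $W$ be the set of multiples of $3c$ in $[-K/4,K/4]$, so that $K/(12c)\le|W|\le K$. Choose $w$ uniformly from $W^m$.

Let $N$ be the worst-case cost of the algorithm. Let $T$ be its transcript, consisting of its random seed and the oracle's answers. Write $w_{-j}$ for the coordinates of $w$ other than $w_j$, and $\xi_j=\mathbf 1[H\ge v_j]$.

**Lemma 5.4.** *The mutual informations satisfy $\sum_j I(w_j;T\mid w_{-j})=O(N)$.*

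**Proof:** Changing $w_j$ multiplies the weights of all levels at or above $v_j$ by a common factor, relative to the other levels. So given $w_{-j}$, the past and $\xi_j$, an answer is independent of $w_j$. The contribution of a query to $I(w_j;T\mid w_{-j})$ is thus at most the conditional entropy of $\xi_j$ given the past. By Lemma 3.3(b), these entropies sum over $j$ to $O(1)$ for each query. The chain rule gives the result. ∎

For an algorithm that outputs a schedule, let $\mathcal L_j$ be the set of $\omega\in W$ such that the schedule has a point in $J_j(\omega)$. The intervals $J_j(\omega)$ are pairwise disjoint. A step that jumps over such an interval contains it in its window. So when the algorithm succeeds, Lemma 3.3(c), Lemma 3.3(d) and Lemma 2.2 give
$$w_j\in\mathcal L_j\ \text{ for all }j,\qquad\sum_j|\mathcal L_j|\le C'm\sqrt K\ln K, \tag{9}$$
where $C'$ depends only on $B$ and $C$.

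**Proof of Theorem 5.2(i):** The upper bound is Theorem 4.2 together with Lemma 2.3(c).

For the first term of the lower bound, apply Theorem 5.1 to $Z_w$ with $K=8$ and $w=0$. By Lemmas 3.3(a) and 3.4, this instance has $L=\Omega(\Lambda)$. If $q<24$, use $(A/2)(1+\mathrm e^{-\beta})$ instead.

If $q\le n^4$, then $\Lambda\ge q^{1/4}$, and the first term dominates the second. It also does so when $q$ is bounded. So let $q>n^4$ be large, and take $k=n$, $R=1$ and $K=q/(3n^2)$. Then $m=n=\Lambda$ and $\ln K=\Theta(\ln q)$.

By Lemma 3.3(a), a correct estimate determines $\sum_jw_j$ to within $1/2$. Together with $w_{-j}$, it therefore determines $w_j$. Fano's inequality gives $I(w_j;T\mid w_{-j})\ge\frac34\ln|W|-\ln2$ for each $j$. By Lemma 5.4, $N=\Omega(n\ln q)$. ∎

**Proof of Theorem 5.2(ii):** First let $q>n^4$, and take the same parameters as above. Condition on whether the algorithm succeeds, and use (9) and the concavity of the logarithm. The entropy of $w_j$ given $T$, averaged over $j$, is then at most
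$$\ln2+\tfrac14\ln|W|+\ln(C'\sqrt K\ln K).$$
Hence the average of $I(w_j;T\mid w_{-j})$ is at least $(\frac14-o(1))\ln K$. Lemma 5.4 gives $N=\Omega(n\ln q)$.

Now let $q\le n^4$. Fix a constant $K$ so large that $C'\sqrt K\ln K\le|W|/4$. By Lemma 3.4 we can take $m=\Omega(\Lambda)=\Omega(q^{1/4})$. It suffices to prove that $N=\Omega(m\ln m)$.

Consider a query $\beta$ with answer $H$, and let $\pi_j=\mu_\beta(H\ge v_j)$ under $Z_w$. The derivative of $\ln\mu_\beta(H)$ with respect to $w_j$ is $\xi_j-\pi_j$. As $w_j$ moves within $[-K/4,K/4]$, both $\pi_j$ and $1-\pi_j$ change by a factor of at most $\mathrm e^{K/2}$. So replacing $w_j$ by another element of $W$ changes $\ln\mu_\beta(H)$ by at most $K\mathrm e^K|\xi_j-\pi_j|$.

Let $Y_j$ be the sum of these bounds over all queries. Each query has $\mathrm E|\xi_j-\pi_j|=2\pi_j(1-\pi_j)$, which sums over $j$ to $O(1)$ by Lemma 3.3(b). Hence $\mathrm E\sum_jY_j\le C''N$ for a constant $C''$.

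Call $(w,T)$ *good* if (9) holds and $\sum_jY_j\le4C''N$. By Markov's inequality, good pairs have total probability at least $1/2$. In a good pair, at least $m/2$ indices $j$ satisfy both $Y_j\le16C''N/m$ and $\mathcal L_j\ne W$. For each such $j$, obtain $w'$ from $w$ by replacing $w_j$ with the least element of $W\setminus\mathcal L_j$. Given the seed, the probability of $(w',T)$ is at least $\mathrm e^{-16C''N/m}$ times that of $(w,T)$.

In $(w',T)$ exactly one coordinate lies outside its list, so this pair arises from at most $|W|$ good pairs. Summing over good pairs and averaging over the seed, we get
$$1\ge\frac12\cdot\frac m2\cdot\frac{\mathrm e^{-16C''N/m}}{|W|}.$$
Since $|W|$ is constant and $m$ is large, $N=\Omega(m\ln m)$. ∎

## 6 Leftover proofs

**Proof of Lemma 2.2:** Let $x\to y$ be a $B$-Chebyshev step. We find a continuous non-increasing function $\Phi$ on $[x,y]$, with $\Phi(x)\le\ln B$ and $\Phi(y)=0$, such that
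$$f(u)+f(2v-u)-2f(v)\le\Phi(u)-\Phi(v)\qquad\text{for }x\le u<v\le y. \tag{10}$$
Cutting the step at equally spaced values of $\Phi$ then proves the lemma.

If $y=\infty$, take $\Phi=f-f(\infty)$ and use $f(2v-u)\le f(v)$.

Otherwise let $F(t)=f(t)-f(y)-f'(y)(t-y)$. This function is convex, with minimum $F(y)=0$, and $F(x)+F(2y-x)\le\ln B$. The left side of (10) is unchanged when $f$ is replaced by $F$. If $2v-u\le y$, then $F(2v-u)\le F(v)$. If not, then $y<2v-u\le y+(v-u)$, and convexity gives $F(2v-u)\le F(2y-x)(v-u)/(y-x)$. In both cases (10) holds with
$$\Phi(t)=F(t)+F(2y-x)\,\frac{y-t}{y-x}.\qquad∎$$

**Proof of Lemma 3.3:** (a) The degree is $v_m=k(2^R-1)\le n$. At the left endpoint of $I_j$, the probabilities decay by a factor of at least $\mathrm e^2$ per level on both sides of $v_j$. So $v_j$ has probability at least $(\mathrm e^2-1)/(\mathrm e^2+1)>3/4$ there, and $L\ge3m/4$. In the same way $\mu_0(v_m)>3/4$. This gives the displayed inequality and $Z_w(0)\ge4Z_w(\infty)$.

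Since $v_j\le2kb_j$, we have $\sum_jt_jb_j=K\sum_jv_j/b_j\le2Kkm$. Hence $\ln(Z_w(0)/Z_w(\infty))\le3Kkm\le q$, so $a_0\ge1$.

(b) Choose $j^*$ so that $\beta$ lies to the left of $I_j$ for $j<j^*$, and to the right of $I_j$ for $j>j^*$. Then $r_j\ge\mathrm e^2$ for $j<j^*$ and $r_j\le\mathrm e^{-2}$ for $j>j^*$. Sum the resulting geometric series.

(c) For $\beta\in I_j$, the same series show that $\mu_\beta(H\ge v_j)/\mu_\beta(H<v_j)$ is within a factor of $2$ of $r_j(\beta)$. Let $J_j(w_j)=[x,z]$. Then $r_j(x)=\mathrm e^c$ and $r_j(z)=\mathrm e^{-c}$, so $\mu_x(H<v_j)$ and $\mu_z(H\ge v_j)$ are both at most $2\mathrm e^{-c}$. Applying Cauchy–Schwarz on each of the two events gives $\rho(x,z)\le2\sqrt{2\mathrm e^{-c}}$. Thus $\rho^{-2}\ge\mathrm e^c/8>B$ for $[x,z]$, and for any window containing it.

(d) Apply Lemma 3.2 with $n'=k(2^R-1)$ and $q'=3Kk^2R$ in place of $n$ and $q$. The corresponding $\Lambda$ is at most $\sqrt{q'\ln(\mathrm e+4^R)}=O(m\sqrt K)$, and $q'/n'^2\le3K$. ∎

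**Proof of Lemma 3.4:** Let $q'=q/(3K)\ge1$. If $q'\ge n^2$, take $k=n$ and $R=1$. Otherwise take
$$R=\min\big\{\lfloor q'\rfloor,\ \lfloor\log_2(1+n/\sqrt{q'})\rfloor\big\}\ge1,\qquad k=\lfloor\sqrt{q'/R}\rfloor\ge1 .$$
Then $k^2R\le q'$ and $k(2^R-1)\le n$, so (7) holds. Moreover
$$m\ge\tfrac12\sqrt{q'R}=\Omega\Big(\min\Big\{q',\ \sqrt{q'\ln(\mathrm e+n^2/q')}\Big\}\Big)=\Omega(\Lambda/K).\qquad∎$$

## 7 Applications

To apply Theorem 4.2 to a model, it is enough to bound its mean energy.

**Lemma 7.1.** *If $h(\beta)\le\kappa\mathrm e^{-\beta}$ for all $\beta\ge0$, then $L\le\sqrt\kappa$. If also $h\le\kappa'$ for some $0<\kappa'\le\kappa$, then $L\le\sqrt{\kappa'}+\frac12\sqrt{\kappa'\ln(\kappa/\kappa')}$.*

**Proof:** By (4), Cauchy–Schwarz and integration by parts,
$$(2L)^2\le\int_0^\infty\mathrm e^{-\beta/2}\,\mathrm d\beta\int_0^\infty-h'(\beta)\mathrm e^{\beta/2}\,\mathrm d\beta\le2\cdot2\kappa .$$
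For the second claim, let $x=\ln(\kappa/\kappa')$. The first claim, shifted by $x$, gives $L_x\le\sqrt{\kappa'}$. Also $\int_0^x\sqrt{-h'}\le\sqrt{x\kappa'}$. ∎

Let $G=(V,E)$ have maximum degree $D\ge1$, and let $\delta$ be constant. The algorithm estimates $Z(\infty)/Z(0)$, and $q$ may be any upper bound on $\int_0^\infty h$.

**Colorings.** With $k>2D$ colors, an edge is monochromatic with probability at most $\mathrm e^{-\beta}/(k-D)$. So we can take $\kappa=|V|/2$ and $q=O(|V|)$. The proper colorings can be counted from $O(|V|/\varepsilon^2)$ samples.

**Matchings.** Let $H$ be the size of a matching. Each edge is present with probability at most $\mathrm e^{-\beta}$. So we can take $\kappa=D|V|/2$, $\kappa'=|V|/2$ and $q=O(|V|\ln(2D))$. The matchings can be counted from $O(|V|\ln(2D)/\varepsilon^2)$ samples.

In both cases the bound is a factor $\ln|V|$ below the general bound of [5, 6] for the same $q$, and no schedule has to be designed for the model. We do not claim that these give the fastest algorithms for the two problems.

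## 8 Discussion

Our lower bounds concern an oracle that reveals only the energy, as in [5, 6, 10]. They do not restrict algorithms that use the structure of the sampled configurations. We have also counted samples rather than Markov chain steps, and we have not determined the optimal cost in the warm-start setting of [12, Section 7]. Finally, our algorithm finds the net one step at a time. It would be interesting to know how few rounds of adaptivity suffice to reach the cost in Theorem 4.2 on every instance.
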